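\documentclass{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dett}{det}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dif}{\mathrm{dif}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\sL}{\mathscr L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
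\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\OO}{\mathbb O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\begin{document}
\title{Parabolic simple $\sL$-invariants without non-criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a regular de Rham representation of the Galois group of a $p$-adic field $L$, whose Weil--Deligne representation is indecomposable with nonzero monodromy. Ding and He compared the simple Fontaine--Mazur $\sL$-invariants of $\rho$ with those of Breuil when $\rho$ is non-critical. We define both invariants for an arbitrary Hodge filtration and prove that they agree. More precisely, an explicit finite length representation $\Sigma(\rho)$ of $\GL_n(L)$ embeds in the patched eigenspace of any classical point above $\rho$, and this eigenspace determines the invariants. If the monodromy and Hodge filtrations fail to be transverse by at most one dimension, the result also holds in the completed cohomology of definite unitary groups, with no Taylor--Wiles hypothesis.
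\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and notation}

Let $L$ be a finite extension of $\Qp$, let $E/\Qp$ be finite and large enough, and put $G=\GL_n(L)$. Let $\rho:\Gal_L\to\GL_n(E)$ be de Rham, with Hodge--Tate weights $h_{1,\sigma}>\dots>h_{n,\sigma}$ at each $\sigma:L\hookrightarrow E$. Put $\lambda_{l,\sigma}=h_{l,\sigma}+l-1$. The local Langlands correspondence gives a smooth representation $\pi=\pi(\rho)$ of $G$. The representation $\pi\otimes L(\lambda)$ does not see the Hodge filtration of $\rho$, and one wants to find that filtration in the locally analytic vectors of completed cohomology.

We assume throughout that $\WD(\rho)$ is absolutely indecomposable with $N\ne0$. Thus $n=kr$ with $k\ge2$, the Weil representation is $\bigoplus_{l=1}^k\mathbf r_0|\cdot|^{1-l}$ with $\mathbf r_0$ irreducible of dimension $r$, and $N$ maps each summand after the first onto the preceding one. Then $\pi$ is the generalized Steinberg representation of a Zelevinsky segment. We write $\St=\pi\otimes L(\lambda)$.

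The first parameters of the Hodge filtration are the \emph{simple $\sL$-invariants}. Breuil \cite{Br1} found them in completed cohomology for $\GL_2(\Qp)$, Ding \cite{D2} for $r=1$, and He \cite{He1} for all $r$. The theorems of \cite{D2,He1} assume that $\rho$ is \emph{non-critical}, and \cite{He1} also assumes the vanishing of certain groups $\mathrm H^2$ (the filtration is \emph{special}). These assumptions make the eigenvariety smooth, and without non-criticality the invariants of \cite{D2,He1} are not defined. In this paper we remove both assumptions.

\subsection{Fontaine--Mazur invariants}
The decomposition of $\WD(\rho)$ gives a grading $\bigoplus_lD^{(l)}$ of $D_\sigma:=D_\dR(\rho)\otimes_{L\otimes E,\sigma}E$, with $N:D^{(l+1)}\xrightarrow{\sim}D^{(l)}$. Let $N_l^-$ be $N^{-1}$ on $D^{(l)}$ and zero on the other summands. For $1\le i\le k-1$ put $j=ir$ and
\[F=\bigoplus_{l\le i}D^{(l)},\qquad H=\Fil^{-h_{j+1,\sigma}}D_\sigma,\qquad c_{i,\sigma}=\dim(F\cap H).\]
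The spaces $F$ and $H$ have dimensions $j$ and $n-j$, and $\rho$ is non-critical exactly when all $c_{i,\sigma}$ vanish. Let $A:F\to D_\sigma/H$ be the natural map. Choose bases, and let $\Xi\in\End(D_\sigma)$ be the composite of the projection to $D_\sigma/H$ with the adjugate $\mathrm{adj}(A):D_\sigma/H\to F$.

\begin{dfn}
Put $a=\det A$, $b=r^{-1}\tr(N_i^-\Xi)$, and
\[\psi_{i,\sigma}=a\log_\sigma+\,b\val,\qquad \sL_{i,\sigma}(\rho)=E\psi_{i,\sigma}\subset\Hom_\sigma(L^\times,E).\]
\end{dfn}

A change of bases multiplies $\psi_{i,\sigma}$ by an element of $E^\times$. There are three cases.
\begin{itemize}
\item If $c_{i,\sigma}=0$, then $H$ is the graph of a map $\bigoplus_{l>i}D^{(l)}\to F$. If $\Phi:D^{(i+1)}\to D^{(i)}$ is its component, then $\sL_{i,\sigma}(\rho)$ is spanned by $\log_\sigma-r^{-1}\tr(N^{-1}\Phi)\val$. For non-critical $\rho$ we recover the invariants of \cite{He1} (Remark \ref{compare}).
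\item If $c_{i,\sigma}=1$, then $\sL_{i,\sigma}(\rho)=E\val$ (``$\sL=\infty$''), unless $N_i^-(F\cap H)\subset F+H$, in which case it is zero.
\item If $c_{i,\sigma}\ge2$, then $\sL_{i,\sigma}(\rho)=0$.
\end{itemize}
All cases occur already for $L=\Qp$ and $r=1$. Indeed, if $h_{n-1}-h_n$ is large compared with the other gaps, any flag whose line is not in $\bigoplus_{l<n}D^{(l)}$ is weakly admissible.

\subsection{Breuil invariants}
Let $v_i$ be the locally algebraic generalized Steinberg representation next to $\St$ in the direction $i$. Let $C_{i,\sigma}$ be the irreducible Orlik--Strauch representation attached to the simple reflection $s_{j,\sigma}$. In Section \ref{S3} we attach to every $\psi\in\Hom_\sigma(L^\times,E)$ a representation $\Sigma_{i,\sigma}(\psi)$ containing $\St$. With subobjects written on the left, it has the form
\[\St-C_{i,\sigma}-v_i,\qquad(\St\oplus C_{i,\sigma})-v_i,\qquad\St\oplus(C_{i,\sigma}-v_i)\]
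when $\psi$ is not smooth, smooth and nonzero, or zero, respectively. The first is the representation of \cite{D2,He2}. Let $\Sigma(\rho)$ be the amalgamated sum over $\St$ of all the $\Sigma_{i,\sigma}(\psi_{i,\sigma})$. For a Banach representation $V$ of $G$ put
\[\sL_{i,\sigma}(V)=\bigcap\{E\psi:\ \Sigma_{i,\sigma}(\psi)\text{ embeds in }V\}.\]

\subsection{Local-global compatibility}
Let $\Pi_\infty$ be the patched representation of \cite{CEG}, with its action of $R_\infty$, as used in \cite{D2,He1}.

\begin{thm}\label{A}
Let $\fm\subset R_\infty[1/p]$ be the ideal of an $E$-point above $\rho$, and suppose that $\St$ embeds in $\widehat\Pi(\rho):=\Pi_\infty[\fm]$.
\begin{enumerate}
\item Every embedding $\St\hookrightarrow\widehat\Pi(\rho)$ extends to an embedding $\Sigma(\rho)\hookrightarrow\widehat\Pi(\rho)$. The extension is unique if no $\psi_{i,\sigma}$ is zero.
\item $\sL_{i,\sigma}(\widehat\Pi(\rho))=\sL_{i,\sigma}(\rho)$ for all $i$ and $\sigma$. If $c_{i,\sigma}\le1$, then $\Sigma_{i,\sigma}(\psi)$ embeds in $\widehat\Pi(\rho)$ if and only if $\psi\in E^\times\psi_{i,\sigma}$.
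\item $C_{i,\sigma}$ embeds in $\widehat\Pi(\rho)$ if and only if $c_{i,\sigma}\ge1$.
\end{enumerate}
\end{thm}

He shows that $\St$ embeds at a non-critical special point of the Bernstein eigenvariety, so Theorem \ref{A} applies at every point covered by the main theorem of \cite{He1}. Most of it does not need patching.

\begin{thm}\label{B}
Consider a definite unitary group which is isomorphic to $G$ at a split place $\mathfrak p$, and an automorphic representation whose Galois representation restricts to $\rho$ at $\mathfrak p$. Let $\widehat\Pi(\rho)$ be its Hecke eigenspace in the cohomology completed at $\mathfrak p$, at any sufficiently small tame level. Then parts (2) and (3) of Theorem \ref{A} hold for every $(i,\sigma)$ with $c_{i,\sigma}\le1$, and part (1) holds for the amalgamated sum over these pairs.
\end{thm}

There is no condition here on $p$ or on the residual representation. For $n\le3$ the condition $c_{i,\sigma}\le1$ is automatic.

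We sketch the proof. We deform along the maximal parabolic subgroup of type $(j,n-j)$, with one weight variable $w$. The map $A$ deforms over the local ring of the resulting eigenvariety, and Fontaine's operator provides a matrix $B$ with $AB=BA=w$. A Colmez--Greenberg--Stevens formula, valid for any Hodge filtration, expresses the derivative of the Hecke eigenvalue in terms of $B$. A second family, through the weight $s_{j,\sigma}\cdot\lambda$, shows that $\det A$ kills the non-classical part of the space of forms of weight $\lambda$. These identities take the place of smoothness and of local freeness, and they settle the case $c_{i,\sigma}\le1$. For $c_{i,\sigma}\ge2$ we specialize along a suitable formal curve of classical points.

\subsection{Further comments}
For $n=2$, Ding \cite{D1} treated critical $\rho$ in the cohomology of Shimura curves. He obtained the invariants at the non-critical embeddings and the constituents $C_{1,\sigma}$ at the critical ones. We take from him the idea of varying the weight at a single embedding. For comparisons with automorphic $\sL$-invariants by means of eigenvarieties see \cite{GR,BGW}, and for further parameters of semistable representations see \cite{He3}.

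For generic crystalline representations, Breuil and Ding \cite{BD2} allow an arbitrary Hodge filtration, also using its Pl\"ucker coordinates. They call the analogue of $c_{i,\sigma}\ge2$ \emph{very critical}, and leave the embedding of the corresponding summand as a conjecture. The equation $AB=BA=w$ is modelled on the local models of \cite{BHS,BD1}. Our use of exact functors on deformed Verma modules follows \cite{HHS}.

Two questions are left open when $c_{i,\sigma}\ge2$. We do not know whether $\Sigma_{i,\sigma}(\val)$ can embed as well as $\Sigma_{i,\sigma}(0)$; this does not affect $\sL_{i,\sigma}(\widehat\Pi(\rho))$. We also do not know how to embed $\Sigma_{i,\sigma}(0)$ without patching.

\subsection{General notation}
We normalize $\val(p)=1$ and $\log p=0$, and put $\log_\sigma=\sigma\circ\log$. So $\Hom_\sigma(L^\times,E)=E\log_\sigma\oplus E\val$. Uniformizers correspond to geometric Frobenius elements, the cyclotomic character has weight $1$, and $\mathrm{rec}(\pi(\rho)|\det|^{(1-n)/2})$ is the Frobenius semisimplification of $\WD(\rho)$. We write $\cR$ for the Robba ring of $L$, with coefficients given by the context. We normalize $N$ as follows: for $q\in p\mathbf Z_p^\times$, the Kummer extension $V_q$ of $E$ by $E(1)$ has $D_{\rm st}(V_q)=\langle e_0,e_1\rangle$, where $e_0$ lifts $1$ and
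\begin{equation}\label{tate}
\varphi e_0=e_0,\qquad\varphi e_1=p^{-1}e_1,\qquad Ne_0=e_1,\qquad\Fil^0=\langle e_0+\log(q)e_1\rangle.
\end{equation}

From now on $i$ and $\sigma$ are fixed, and we often drop them from the notation. Let $\bP=\bM\bN$ be the upper parabolic subgroup of $G$ of type $(j,n-j)$, and $\overline\bP$ its opposite. Let $Z=L^\times\times L^\times$ be the centre of $\bM$, and $\dett_1$ the determinant of the first block. Put $\bN_0=\bN\cap\GL_n(\cO_L)$, $\zeta=\diag(p1_j,1_{n-j})$, $\fg=\mathrm{Lie}(G)\otimes_{\Qp}E$ and $\lambda'=s_{j,\sigma}\cdot\lambda$. Maps between topological representations are continuous.

\section{Parabolic Fontaine--Mazur simple $\sL$-invariants}

\subsection{Preliminaries}
Let $D$ be a $(\varphi,\Gamma)$-module with coefficients in a local Artinian $E$-algebra, whose reduction is de Rham. The Lie algebra of $\Gamma$ acts on $D_\dif=D_\dif^+[1/t]$ through an operator $\nabla$ with $\nabla t=t$. Let $\bD=\prod_\tau\bD_\tau$ be the set of vectors of $D_\dif$ on which $\Gamma$ is unipotent, with the $t$-adic filtration. Let $\nu=(\nu_\tau)$ be the restriction of $\nabla$. This is Fontaine's module $D_{\rm pdR}$ with its operator; see \cite[\S\S3.1--3.3]{BHS}.

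The construction is exact and commutes with tensor products and base change. The $\bD_\tau$ and their graded pieces are free. The pair $(\bD,\nu)$ depends only on $D[1/t]$, and $\nu=0$ if and only if $D$ is de Rham. The operator $\nu$ preserves the filtration, and the $\tau$-Sen polynomial is $\prod_l\det(T+l-\nu\mid\mathrm{gr}^l\bD_\tau)$.

By \cite{Ber}, de Rham $(\varphi,\Gamma)$-modules over $\cR[1/t]$ are equivalent to Deligne--Fontaine modules, hence to Weil--Deligne representations. For such a module $\mathcal D$ put $\mathrm H^1(\mathcal D)=\mathrm{Ext}^1(\cR[1/t],\mathcal D)$. Applying the operator $\nu$ of an extension to a lift of $1$ gives a natural linear map $\nu:\mathrm H^1(\mathcal D)\to D_\dR(\mathcal D)$. We identify $\psi\in\Hom(L^\times,E)$ with the class of $\cR(1+\epsilon\psi)[1/t]$. Then $\nu(\log_\tau)$ is $1$ at $\tau$ and $0$ elsewhere, while $\val$ is a nonzero de Rham class. In particular the identification is injective.

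\subsection{A Colmez--Greenberg--Stevens formula for any Hodge filtration}
Let $\cT$ be the module over $\cR[1/t]$ defined by \eqref{tate} without its filtration, and let $\mathrm{pr}:\cT\to\cR[1/t]$ send $e_0$ to $1$.

\begin{lem}\label{rank2}
If $\gamma\in\mathrm H^1(\cT)$ and $\nu(\gamma)=(x_\tau e_0-y_\tau e_1)_\tau$, then $\mathrm{pr}(\gamma)=\sum_\tau(x_\tau\log_\tau+\,y_\tau\val)$.
\end{lem}
\begin{proof}
We first show that $\nu$ is injective. A class in its kernel is an extension of Weil--Deligne representations. Lift $1$ to a vector $f$ fixed by inertia, in the generalized $1$-eigenspace of Frobenius. After subtracting a multiple of $e_0$ we have $Nf=0$. Then $(\mathrm{Frob}-1)f$ is a multiple of $e_0$ killed by $N$. So it is zero, and the extension splits.

Now let $q\in\{p,p(1+p)\}$. The character $\log_\tau-\log(q)\val$ kills $q$, so by local reciprocity it lifts to $\mathrm H^1(\Gal_L,V_q)$. For such a lift $\gamma$ we have $\nu(\gamma)\in\Fil^0D_\dR(V_q)$. Hence $\nu(\gamma)$ is $e_0+\log(q)e_1$ at $\tau$ and zero elsewhere, and the formula holds for $\gamma$. As $q$ and $\tau$ vary, these $\nu(\gamma)$ span $D_\dR(\cT)$. By injectivity the classes $\gamma$ span $\mathrm H^1(\cT)$.
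\end{proof}

Let $\mathcal D=D_{\rm rig}(\rho)[1/t]$, and let $\mathcal F$ be its submodule of rank $j$. For an endomorphism $f$ of $D_\tau$ preserving $F$, put
\[\alpha(f)=\frac{\tr(f\mid F)}{j}-\frac{\tr(f\mid D_\tau/F)}{n-j},\qquad
\beta(f)=\tr(N^-f),\quad\text{where }N^-=\sum_{l=1}^{k-1}\min\Big(\frac lj,\frac{k-l}{n-j}\Big)N_l^-.\]
The operator $\Xi$ has image in $F$ and is the scalar $a$ on $F$. Therefore $\alpha(\Xi)=a$ and $\beta(\Xi)=b$.

\begin{pro}\label{CGS}
Let $\widetilde{\mathcal F}\subset\widetilde{\mathcal D}$ be a deformation of $\mathcal F\subset\mathcal D$ over $E[\epsilon]/\epsilon^2$, with Fontaine operator $\epsilon(\nu_\tau)_\tau$. Suppose that $\det\widetilde{\mathcal F}$ and $\det(\widetilde{\mathcal D}/\widetilde{\mathcal F})$ are the twists of their reductions by $1+\epsilon j\psi_1$ and $1+\epsilon(n-j)\psi_2$. Then
\[\psi_1-\psi_2=\sum_\tau\big(\alpha(\nu_\tau)\log_\tau+\,\beta(\nu_\tau)\val\big).\]
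\end{pro}
\begin{proof}
Let $\mathcal P\subset\End(\mathcal D)$ be the stabilizer of $\mathcal F$. The formulas for $\alpha$ and $\beta$ make sense on its Deligne--Fontaine module. The commutator $[N,N^-]$ equals $1/j$ on $D^{(l)}$ for $l\le i$, and $-1/(n-j)$ for $l>i$. Hence $\beta([N,f])=-\alpha(f)$. Also $\alpha([N,f])=0$ and $\varphi N^-\varphi^{-1}=pN^-$, and $N^-$ commutes with the Galois action. So $f\mapsto\alpha(f)e_0-\beta(f)e_1$ is a morphism $\mathcal P\to\cT$.

The deformation is a class in $\mathrm H^1(\mathcal P)$ whose image under $\nu$ is $(\nu_\tau)$, and whose image under $\alpha$ is $\psi_1-\psi_2$. Apply Lemma \ref{rank2} to its image in $\mathrm H^1(\cT)$.
\end{proof}

\begin{rmk}\label{compare}
Let $\rho$ be non-critical. The $i$-th and $(i+1)$-th graded pieces of $D_{\rm rig}(\rho)$ define an extension of $\cR$ by $\Hom(\mathrm{gr}_{i+1},\mathrm{gr}_i)$. Its pushout along the trace is a lattice $\cT^+\subset\cT$. The space $\sL(\rho)_{ir}$ of \cite{He1} is the annihilator of this class under cup product. So it is the image of $\mathrm H^1(\cT^+)$ in $\Hom(L^\times,E)$, and has codimension at most one. By non-criticality, $\Fil^0D_\dR(\cT^+)_\sigma$ is spanned by the image $ae_0-be_1$ of $\Xi$. Lemma \ref{rank2} gives $\sL(\rho)_{ir}\subset\bigoplus_\sigma\sL_{i,\sigma}(\rho)$, and equality follows from the dimensions.
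\end{rmk}

\section{Parabolic Breuil simple $\sL$-invariants}\label{S3}

\subsection{Jacquet modules}\label{jac}
The monoid $\bM^+=\{m\in\bM:m\bN_0m^{-1}\subset\bN_0\}$ acts on the $\bN_0$-invariants of any representation of $\bP$, by the operators $\sum_{n\in\bN_0/m\bN_0m^{-1}}nm$. Let $U$ be the operator given by $\zeta$. For $V$ smooth and admissible, the part of $V^{\bN_0}$ on which $U$ is invertible is $J(V):=V_\bN\otimes\delta_\bP^{-1}$. The functor $J$ is right adjoint to unnormalized smooth induction from $\overline\bP$.

By \cite[\S9]{Zel}, $\pi_\bM:=J(\pi)$ is irreducible and essentially square-integrable, and $(\Ind_{\overline\bP}^G\pi_\bM)^\infty\otimes L(\lambda)$ has length two. Its quotient is $\St$, and its subrepresentation is by definition $v=v_i$; we have $v\not\cong\St$. Neither $\pi$ nor $\pi_\bM$ has a nonsplit smooth self-extension with a central character \cite{Mey}. So their smooth self-extensions are twists by characters $1+\epsilon\Psi$, and are determined by the action of the centre.

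Let $\Theta$ be the tensor product of $\pi_\bM$ with a finite-dimensional locally analytic representation of $\bM$. Let $I_{\overline\bP}^G(\Theta)$ be the closed subrepresentation of the locally analytic induction generated by the functions $1_{\bN_0}\cdot\xi$ with $\xi\in\Theta$. We use Emerton's adjunction in the following form.

\begin{thm}[{\cite[Theorem 0.13]{Em}}]\label{adj}
Let $V$ be the space of locally analytic vectors of an admissible Banach representation of $G$. Evaluation at the functions $1_{\bN_0}\cdot\xi$ identifies $\Hom_G(I_{\overline\bP}^G(\Theta),V)$ with the space of $\bM^+$-maps $\Theta\to V^{\bN_0}$ that are balanced. Here balanced means that the map extends $\fg$-linearly to the $\fg$-module generated by the constants in the space of polynomial functions $\bN\to\Theta$.
\end{thm}

\subsection{Deformed Verma modules}
Put $L(\lambda^\sigma)=\bigotimes_{\tau\ne\sigma}L(\lambda_\tau)$. For a finite-dimensional locally $\sigma$-analytic representation $W$ of $\bM$, put
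\[\mathrm{Ind}(W)=(\Ind_{\overline\bP}^G\pi_\bM\otimes W)^{\sigma\text{-an}}\otimes L(\lambda^\sigma),\qquad
\mathrm{Pol}(W)=E[\bN_\sigma]\otimes W\otimes L(\lambda^\sigma),\]
where $E[\bN_\sigma]$ is the ring of polynomials in the images under $\sigma$ of the matrix entries of $\bN$. The second space is a $(\fg,\bP)$-module, graded by the degree. Both spaces embed in their $\Qp$-analytic counterparts for $W\otimes L(\lambda^\sigma)^\bN$. We call the elements of this last space the \emph{constants}.

For a graded $(\fg,\bP)$-submodule $X\subset\mathrm{Pol}(W)$, let $I(X)\subset\mathrm{Ind}(W)$ consist of those $f$ for which the homogeneous Taylor components at $1\in\bN$ of all translates of $f$ lie in $\pi_\bM\otimes X$. This is a closed subrepresentation. Since $X$ is stable under $\bP$ and $\fg$, it contains every function supported on $\bN_0$ and given there by a convergent series with components in $\xi\otimes X$, for some $\xi\in\pi_\bM$.

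For $\mu\in\{\lambda,\lambda'\}$, let $W_\mu$ be the $\sigma$-algebraic representation of $\bM$ of highest weight $\mu_\sigma$. Then $\mathrm{Pol}(W_\lambda)$ is a dual parabolic Verma module at $\sigma$, with socle $L_0:=L(\lambda)$. Let $Y$ be the $\fg$-module generated by the constants in
\[\mathrm{Pol}\big(W_\lambda\otimes(1+w\log_\sigma\circ\dett_1)\big),\qquad w^2=0.\]
Define $X\subset\mathrm{Pol}(W_\lambda)$ by $wX=Y\cap w\mathrm{Pol}(W_\lambda)$. We get an exact sequence
\begin{equation}\label{XY}
0\to X\xrightarrow{\ w\ }Y\to L_0\to0.
\end{equation}

\begin{lem}\label{jantzen}
We have $X/L_0\cong L(\lambda')$, and $X$ has no nonzero finite-dimensional quotient. The $\fg$-finite vectors of $Y$ are $wL_0$.
\end{lem}
\begin{proof}
Let $\mathsf V^\bullet$ be the Jantzen filtration of the parabolic Verma module for the deformation $\lambda+w\dett_1$ (cf.\ \cite[Chapter 5]{Hum}). The canonical map from the deformed module to its dual, divided by $w$, identifies $\mathsf V^1/\mathsf V^2$ with $X/L_0$. The maximal submodule $\mathsf V^1$ is generated by the singular vector of weight $\lambda'$. On this vector the contravariant form is a nonzero multiple of $\prod_{l=0}^{d}(w+l)$, where $d=\lambda_{j,\sigma}-\lambda_{j+1,\sigma}$. This has a simple zero at $w=0$. So $\mathsf V^1/\mathsf V^2$ is a nonzero highest weight module with a nondegenerate contravariant form, and hence is $L(\lambda')$.

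The second assertion follows because $X$ has socle $L_0$. A finite-dimensional submodule of $Y$ that maps onto $L_0$ contains a constant which is nonzero modulo $w$. The Lie algebra of $Z\cap\mathrm{SL}_n$ does not act semisimply on such a constant. This is impossible, and the last assertion follows.
\end{proof}

By definition, $I(L_0)$ and $I(X)$ are the Orlik--Strauch representations attached to $\pi_\bM$ and to the graded duals of $L_0$ and $X$. By the exactness and irreducibility theorems of \cite{OS} (see \cite[\S2]{Br2} for the $\Qp$-analytic form), $I(L_0)=[v-\St]$ and
\[C=C_{i,\sigma}:=I(X)/I(L_0)=\mathcal F_{\overline\bP}^G(\overline L(-\lambda'),\pi_\bM)\]
is irreducible. It is not locally algebraic, and the $C_{i,\sigma}$ are pairwise non-isomorphic. We shall use several times that all vectors of a finite length representation with locally algebraic constituents are $\fg$-finite.

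\subsection{The representations $\Sigma(\psi)$}
Let $E^+=E\oplus\fa$, where $\fa=Ew\oplus Eu\oplus Eu'$ has square zero. Consider the $E^+$-valued characters of $\bM$
\[\chi^{\rm sm}=1+u\val\circ\dett_1+u'\val\circ\det,\qquad\chi=\chi^{\rm sm}+w\log_\sigma\circ\dett_1.\]
The constants in $\mathrm{Pol}(W_\lambda\otimes\chi)$ generate the $\fg$-module $Y^+=Y\oplus uL_0\oplus u'L_0$. Put $\Theta=\pi_\bM\otimes W_\lambda\otimes L(\lambda^\sigma)^\bN\otimes\chi$ and $\cI=I_{\overline\bP}^G(\Theta)$.

\begin{lem}
There is an exact sequence $0\to wI(X)\oplus uI(L_0)\oplus u'I(L_0)\to\cI\to I(L_0)\to0$.
\end{lem}
\begin{proof}
We have $\cI\subset I(Y^+)$. By definition, reduction modulo $\fa$ maps $I(Y^+)$ to $I(L_0)$, with the stated kernel. The functions $1_{\bN_0}\cdot\xi$ generate $I(L_0)$. So $\cI$ maps onto $I(L_0)$ and contains $\fa\otimes I(L_0)$. Finally, $\cI$ contains a copy of $Y$, which is not $\fg$-finite. So the only remaining constituent $C$ occurs in $\cI$.
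\end{proof}

Reduction modulo $(w,u)$ maps $\cI$ onto $I(L_0)\otimes(1+u'\val\circ\det)$. Let $\cI'$ be the preimage of $v\otimes(1+u'\val\circ\det)$, and put $\cE=\cI'/(\fa\otimes v)$. There are exact sequences
\[0\to w\St\oplus u\St\to\cE\to Q\to0,\qquad0\to C\to Q\to v\to0.\]

\begin{dfn}
For $\psi=x\log_\sigma+\,y\val$, let $\Sigma(\psi)=\Sigma_{i,\sigma}(\psi)$ be the pushout of $\cE$ along $(x,y):w\St\oplus u\St\to\St$.
\end{dfn}

If $x\ne0$, the specialization $(w,u,u')\mapsto(x\epsilon,y\epsilon,0)$ identifies $\Sigma(\psi)$ with the subquotient $\St-C-v$ of $\mathrm{Ind}(W_\lambda\otimes(1+\epsilon\psi\circ\dett_1))$. This is the extension attached to $\psi$ in \cite{D2,He2}. If $x=0$, then $C$ is a subrepresentation of $\Sigma(\psi)$.

\begin{lem}\label{nonsplit}
The extension $Q$ is nonsplit. The quotient of $\cE$ by the image of $wI(X)$ is a locally algebraic nonsplit extension $\St-v$.
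\end{lem}
\begin{proof}
The preimage in $\cI'$ of a splitting of $Q$ would consist of $\fg$-finite vectors and would be nonzero modulo $\fa$. But by Lemma \ref{jantzen}, the Taylor series of every translate of a $\fg$-finite vector of $\cI$ vanishes modulo $\fa$. So $Q$ is nonsplit.

Put $\widetilde\pi_\bM=\pi_\bM\otimes(1+u\val\circ\dett_1)$. The second representation is the middle subquotient of $(\Ind_{\overline\bP}^G\widetilde\pi_\bM)^\infty\otimes L(\lambda)$. If it were split, this smooth induction would have a quotient $\widetilde\pi$ that is a self-extension of $\pi$. By adjunction, $\widetilde\pi_\bM\cong J(\widetilde\pi)$. Since $\widetilde\pi$ is a twist of $\pi$, the group $Z\cap\mathrm{SL}_n$ acts semisimply on $J(\widetilde\pi)$. It does not act semisimply on $\widetilde\pi_\bM$.
\end{proof}

\section{Local-global compatibility}

\subsection{The setting}
Let $S=\cO_E[[y_1,\dots,y_g]]$ with $g\ge0$, and let $R$ be a complete noetherian local $S$-algebra with finite residue field. Let $M$ be a compact $R$-module with a continuous $R$-linear action of $G$, which is finite projective over $S[[\GL_n(\cO_L)]]$. Put $\Pi=\Hom^{\rm cont}_{\cO_E}(M,E)$.

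Let $x$ be an $E$-point of $(\mathrm{Spf}\,R)^{\rm rig}$, with ideal $\fm$. Suppose that an affinoid neighbourhood $\mathcal U$ of $x$ carries a family $\Gal_L\to\GL_n(\cO(\mathcal U))$ with $\rho_x=\rho$. For a dominant weight $\mu$ and an open subgroup $K\subset\GL_n(\cO_L)$, let $\cZ(\mu,K)\subset\mathcal U$ be cut out by the annihilator of $M\otimes_{\cO_E[[K]]}L(\mu)$.

\begin{hyp}\leavevmode
\begin{itemize}
\item[(H1)] Each $\cZ(\mu,K)$ is reduced. At its points $z$, the representation $\rho_z$ is de Rham with weights $\mu_{l,\tau}-l+1$. For $z$ in a dense Zariski-open subset, $\Hom_\fg(L(\mu),\Pi[\fm_z]^{\rm an})$ is a direct sum of copies of $\pi(\rho_z)$.
\item[(H2)] $\Hom_\fg(L(\lambda),\Pi[\fm]^{\rm an})$ is a nonzero direct sum of copies of $\pi$. Each $\cZ(\lambda,K)$ containing $x$ is smooth at $x$.
\item[(H3)] For each $\cZ(\lambda,K)$ containing $x$, every de Rham deformation of $\rho$ over $E[\epsilon]/\epsilon^2$ comes from a tangent vector at $x$.
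\end{itemize}
\end{hyp}

\begin{lem}\label{examples}
All three conditions hold in the situation of Theorem \ref{A}. The first two hold in the situation of Theorem \ref{B}.
\end{lem}
\begin{proof}
In the patched case, decompose into Bernstein components. By \cite[\S4]{CEG} and \cite[\S6]{Pyv}, the patched module of a type of weight $\mu$ has reduced support. This support is a union of components of the potentially semistable locus of that weight and type. At a point $z$ of the support where $\pi(\rho_z)$ is generic, the main theorem of \cite{Pyv} gives $\Pi_\infty[\fm_z]^{\rm lalg}\cong\pi(\rho_z)\otimes L(\mu)$. The generic points are the smooth points of the potentially semistable locus \cite[Theorem 1.2.7]{All}, and these are dense \cite{Kis}. The point $x$ is generic. Its tangent vectors give all de Rham deformations of $\rho$, by the moduli description of \cite{Kis}.

For Theorem \ref{B} take $g=0$. Let $R$ be the local factor of the big Hecke algebra through $x$, and let $M$ be the corresponding completed homology. The global Galois representation at $x$ is semisimple and $\rho$ is absolutely indecomposable, so the former is absolutely irreducible. By \cite{Ch}, $R$ is noetherian and its Galois determinant comes from a representation near $x$. Classical automorphic forms are a semisimple module for $G$ and the Hecke operators, so each $\cZ(\mu,K)$ is finite and reduced. The remaining assertions are classical local-global compatibility at $p$ \cite{Car}.
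\end{proof}

We assume (H1) and (H2) from now on, and put $V_0=\Hom_G(\St,\Pi[\fm])\neq0$.

\subsection{An eigenvariety with one weight variable}
Choose a principal congruence subgroup $K_0$ of level at least $p^2$ such that $\pi_\bM^{\bM_0}\ne0$, where $\bM_0=K_0\cap\bM$. Put $K=K_0\bN_0$, a pro-$p$ group. Smooth representations of $\bM$ generated by their $\bM_0$-invariants form a direct factor of the category, equivalent to modules over the Hecke algebra $\cH$ of $(\bM,\bM_0)$ \cite{Bn}. Let $\cH^+\subset\cH$ be the subalgebra supported on $\bM^+$. Then $\cH=\cH^+[U^{-1}]$, and $[\bM_0m\bM_0]\mapsto[KmK]$ is multiplicative on $\cH^+$ \cite[\S\S6--7]{BK}.

Let $\mathcal W$ be a small closed disc around $0$, with coordinate $w$. Put $\kappa=\exp(w\log_\sigma):L^\times\to\cO(\mathcal W)^\times$. For $\mu\in\{\lambda,\lambda'\}$, let $\cA_\mu$ be the completion of $\mathrm{Pol}(W_\mu\otimes\kappa\circ\dett_1)$ for the Gauss norm. The monoid generated by $K$ and $(\bM^+)^{-1}$ acts on $\cA_\mu$, and $\zeta^{-1}$ is compact over $\cO(\mathcal W)$.

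Let $\widehat X\subset\cA_\lambda/w$ and $\widehat Y\subset\cA_\lambda/w^2$ be the closures of $X$ and $Y$. They consist of the series whose homogeneous components lie in $X$ and $Y$. So they are stable under the monoid, and \eqref{XY} stays exact on completion. The first map of the dual BGG resolution is a differential operator with constant coefficients. It gives an exact sequence
\begin{equation}\label{BGG}
0\to L_0\to\cA_\lambda/w\to\cA_{\lambda'}/w.
\end{equation}

Let $\fS\subset(\mathrm{Spf}\,S)^{\rm rig}$ be a small closed polydisc around the image of $x$. For any $\cA$ among the Banach spaces above, consider
\[M\otimes_{S[[K]]}\big(\cO(\fS)\widehat\otimes\cA\big).\]
Since $M$ is free over $S[[K]]$, this is a finite sum of copies of $\cO(\fS)\widehat\otimes\cA$, and it is exact in $\cA$. It has commuting actions of $R$ and $\cH^+$, and $U$ is compact. Let $\omega_x$ be the central character of $\pi_\bM$, and fix $s\ge\val\omega_x(\zeta)$. After shrinking $\fS$ and $\mathcal W$, the part of slope $\le s$ is a direct summand $\mathcal N(\cA)$ \cite{Col}. It is finite projective over $\cO(\fS\times\mathcal W)$ for $\cA=\cA_\mu$, and over $\cO(\fS)$ in the other cases. The group $Z$ acts on it through a smooth character $\omega=(\omega_1,\omega_2)$ with values in its endomorphisms.

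Let $\cX$ be the affinoid whose ring is generated over $\cO(\fS\times\mathcal W)$ by $R$ and $\omega(Z)$, acting on $\mathcal N(\cA_\lambda)\oplus\mathcal N(\cA_{\lambda'})$. Define $\cX_\lambda,\cX_{\lambda'}\subset\cX$ in the same way from each summand. Let $\fn$ be the ideal generated by $\fm$, $w$ and the values of $\omega-\omega_x$. Let $\cM(\cA)$ be the $\fn$-adic completion of $\mathcal N(\cA)$. The functor $\cM$ is exact. When $w$ is nilpotent on $\cA$, the continuous dual of $\cM(\cA)$ is
\[\cS(\cA)=\Hom_K(\cA,\Pi)[\fn^\infty].\]
By (H2),
\begin{equation}\label{classical}
\cS(L_0)[\fn]=\pi_\bM^{\bM_0}\otimes V_0\ne0.
\end{equation}
So $\fn$ defines a point of $\cX_\lambda$, which we also call $x$.

Let $\OO$, $\OO_\lambda$, $\OO_{\lambda'}$ be the completed local rings of $\cX$, $\cX_\lambda$, $\cX_{\lambda'}$ at $x$; the last may be zero. Let $\OO_0$ be the image of $\OO_\lambda$ in $\End\cM(L_0)$. Multiplication by $w$ is injective on $\cM(\cA_\mu)$, hence on $\OO_\mu$.

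We shrink $\fS$ and $\mathcal W$ freely, and replace $\cX$ by the connected component of $x$. In this way $\cX$ becomes arbitrarily small. In particular it maps to $\mathcal U$, and so it carries a family $D_\cX$ of $(\varphi,\Gamma)$-modules. Put
\[\delta=\omega_1\kappa^j|\cdot|^{-j(j-1)/2}\prod_\tau\tau^{h_{1,\tau}+\dots+h_{j,\tau}}:L^\times\to\cO(\cX)^\times.\]

\begin{lem}\label{dense}\leavevmode
\begin{enumerate}
\item The spaces $\cX$ and $\cX_\mu$ are reduced, and $\det\rho_\cX\cdot(\kappa^j\omega_1\omega_2)^{-1}$ is constant.
\item Each $\cX_\mu$ has a Zariski-dense set of points $z$, called classical, with the following properties. The number $e=w(z)$ is an integer, and $\rho_z$ is de Rham with the weights attached to the dominant weight $\mu_e=\mu+e\,\sigma\circ\dett_1$. The module $D_z$ has a saturated submodule $F_z$ of rank $j$ carrying the $j$ largest $\sigma$-weights. The space $\Hom(\cR(\delta_z),\wedge^jD_z)$ is a line, and its elements have image in $\wedge^jF_z$.
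\item $\OO_0$ is the completed local ring of $\cZ(\lambda,K)$ at $x$, and $\cM(L_0)$ is free over it.
\end{enumerate}
\end{lem}
\begin{proof}
Let $e\in\mathcal W$ be a large integer. The subspace $L(\mu_e)\subset\cA_\mu/(w-e)$ contains all polynomials of degree at most $e-O(1)$. On the quotient, $\zeta^{-1}$ has norm $O(|p|^e)$, so the quotient contributes nothing in slope $\le s$. Hence $\mathcal N_e:=\mathcal N(\cA_\mu)/(w-e)$ is a direct summand of $(M\otimes_{\cO_E[[K]]}L(\mu_e))\otimes_S\cO(\fS)$. The action of $Z$ on it is the classical one, up to a twist given by the smooth character $(\kappa\sigma^{-e})\circ\dett_1$.

The image $\mathbb T_e$ of $\cO(\cX)$ in $\End\mathcal N_e$ is finite and torsion-free over $\cO(\fS)$. So the points of $\mathbb T_e$ above the dense open subset of $\cZ=\cZ(\mu_e,K)$ in (H1) are dense. These are the classical points.

Fix an element $\phi$ of the Weil group lifting $p\in L^\times$, and let $P$ be its characteristic polynomial on $\wedge^j\WD(\rho_z)$. By \cite{BC}, a family of de Rham representations with bounded weights over a reduced affinoid is potentially semistable as a family. So $P$ has coefficients in $\cO(\cZ)$. Write $\delta^{\rm sm}$ for the smooth part of $\delta$ on $\mathbb T_e$.

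By the geometric lemma, $J(\pi(\rho_z))$ has a filtration indexed by the choices of a sum $\mathbf r_1$ of constituents of $\WD(\rho_z)$ of total dimension $j$. On the corresponding graded piece, the first factor of $Z$ acts by $\det\mathbf r_1\cdot|\cdot|^{j(j-1)/2}$. Hence $\delta_z^{\rm sm}=\det\mathbf r_1$ for some $\mathbf r_1$ at each classical point. Moreover $P(\delta^{\rm sm}(p))$ kills the fibres of $\mathcal N_e$ over a dense open subset of the reduced space $\cZ$. As $\mathcal N_e$ is torsion-free over $\cO(\fS)$, we get
\begin{equation}\label{root}
P(\delta^{\rm sm}(p))=0\quad\text{in }\mathbb T_e.
\end{equation}
The same argument with central characters shows that the character in (1) is constant on $\mathbb T_e$, with a value independent of $e$ and $\mu$.

Let $z$ be classical, and let $s_1\le\dots\le s_n$ be the valuations of the eigenvalues of $\phi$ on $\WD(\rho_z)$. Let $\mathsf h(d)$ be the sum over $\tau$ of the $d$ largest $\tau$-weights. Weak admissibility gives
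\[\Delta(d):=s_1+\dots+s_d+\mathsf h(d)\ge0\qquad(0\le d\le n).\]
The slope bound gives $\Delta(j)\le\val\delta_z^{\rm sm}(p)+\mathsf h(j)\le s'$, with $s'$ independent of $z$ and $e$. Taking the second difference of $\Delta$ at $j$, we find $s_{j+1}-s_j\ge e-O(1)$. So for $e$ large, $\mathbf r_1$ is the part with slopes $s_1,\dots,s_j$, and $\delta_z^{\rm sm}(p)$ is a simple root of $P$.

As $N$ lowers slopes, $\mathbf r_1$ defines a saturated submodule $F_z$. If its $\sigma$-weights were not the largest ones, weak admissibility for $F_z$ would give $0\le s'-e+O(1)$, which is false. The characters $\det F_z$ and $\delta_z$ have the same smooth part, and the weights of the first are at most those of the second. Hence $\cR(\delta_z)\subset\wedge^jF_z$. Since the root is simple, this spans $\Hom(\cR(\delta_z),\wedge^jD_z)$.

Apply Hensel's lemma to \eqref{root}, and note that $\omega$ has finite order on the units. After a finite extension of scalars, the completion of $\mathbb T_e$ at $z$ is then a quotient of that of $\cZ$. It is torsion-free over the completion of $\cO(\fS)$, so it is reduced. Thus $\mathbb T_e$ is generically reduced and torsion-free, hence reduced. Since $\mathcal N(\cA_\mu)$ is projective, $\cO(\cX_\mu)$ embeds in $\prod_e\mathbb T_e$. This proves (1) and (2).

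The determinant identity and \eqref{root} also hold on $\mathcal N(L_0)$, by the same proof. At $x$ the root is simple, because the slope of $\mathbf r_0|\cdot|^{1-l}$ increases with $l$. So $\OO_0$ is a quotient of the completed local ring of $\cZ(\lambda,K)$. This ring is regular of dimension $g$. The module $\cM(L_0)$ is nonzero and has depth $g$, so it is free over this ring. This proves (3).
\end{proof}

\subsection{Equations at the point $x$}
Taking the limit over the Artinian quotients of $\OO$, we obtain free filtered $\OO$-modules $\bD_\tau$ with operators $\nu_\tau\equiv0\bmod\fn$. Put $\bD=\bD_\sigma$, $\nu=\nu_\sigma$ and $\bH=\Fil^{-h_{j+1,\sigma}}\bD$. Since $\omega$ is smooth, there are $u,u'\in\fn/\fn^2$ with
\[\omega_1/\omega_{1,x}\equiv1+j(u+u')\val,\qquad\omega_2/\omega_{2,x}\equiv1+(n-j)u'\val\pmod{\fn^2}.\]
In other words, $\omega/\omega_x\equiv\chi^{\rm sm}|_Z$.

\begin{pro}\label{equations}
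There is a direct summand $\bF\subset\bD$ lifting $F$ with the following properties. Let $A:\bF\to\bD/\bH$ be the natural map, and put $\mathbf a=\det A\in\OO$.
\begin{enumerate}
\item $u=\beta(\nu)$ in $\fn/\fn^2$.
\item Over $\OO_\lambda$, the operator $\nu$ factors through a map $B:\bD/\bH\to\bF$ with $AB=BA=w$. The map $B$ vanishes over $\OO_0$.
\item $\mathbf a\,\cM(\cA_\lambda/w)\subset\cM(L_0)$.
\end{enumerate}
\end{pro}
\begin{proof}
\textbf{Step 1: construction of $\bF$.}
By \cite[\S4.4]{KPX}, the $(\varphi,\Gamma)$-cohomology of $\wedge^jD_\cX(\delta^{-1})$ is a perfect complex in degrees $0,1,2$, compatible with base change. At $x$ its $\mathrm H^0$ has dimension at most one, since $\delta_x^{\rm sm}$ occurs once in $\wedge^j\WD(\rho)$. So near $x$ it is represented by a complex of free modules whose term of degree $0$ has rank at most one.

At classical points $\mathrm H^0$ is nonzero. Hence the rank is one, and the first differential vanishes at these points. It therefore vanishes on the reduced space $\cX$. We obtain a section $\mathbf e:\cR(\delta)\to\wedge^jD_\cX$ that is nonzero at every point. It satisfies the Pl\"ucker relations, since it does so at classical points.

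At $x$ it generates $\wedge^j\mathcal F$ over $\cR[1/t]$. So over any Artinian quotient of $\OO$ it is unimodular after inverting $t$. It then defines a $(\varphi,\Gamma)$-stable direct summand of rank $j$, which lifts $\mathcal F$ and has determinant $\cR(\delta)[1/t]$. These summands define $\bF$.

\textbf{Step 2: the operator $\nu$.}
We claim that
\begin{equation}\label{nu}
\nu|_\bF=w,\qquad\nu(\bD)\subset\bF,\qquad\nu_\tau=0\quad(\tau\ne\sigma).
\end{equation}
Let $[l_0,l_1]$ contain all the $h_{l,\tau}$, and put $q_m(T)=\prod_{l=l_0}^{l_1+m}(T-l)$. For a de Rham module with $\tau$-weights in $[l_0,l_1]$, the operator $q_m(\nabla)$ kills $D^+_{\dif,\tau}/t^m$. Let $f\in D^+_{\dif,\sigma}(D_\cX)$ be a contraction of $\mathbf e$, and let $f'\in D^+_{\dif,\sigma}(D_\cX)$ be arbitrary. Then
\[q_m(\nabla-w)f\equiv0,\qquad\mathbf e\wedge q_m(\nabla)f'\equiv0\pmod{t^m}.\]
Indeed, these congruences hold at classical points by Lemma \ref{dense}, and $\cX$ is reduced.

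Now work over an Artinian quotient of $\OO$, and let $f_0\in\bF$. Some $t^lf_0$ is a contraction of $\mathbf e$. So $q_m(\nu-w+l)f_0\in\Fil^{m-l}\bD$, which is zero for $m$ large. As $\nu-w$ is nilpotent and $q_m$ has simple roots, $(\nu-w)f_0=0$. In the same way, the second congruence gives $\mathbf e\wedge\nu(\bD)=0$. The same argument applied to $D^+_{\dif,\tau}$ gives $\nu_\tau=0$ for $\tau\neq\sigma$. This proves \eqref{nu}.

\textbf{Step 3: conclusion.}
For (1), apply Proposition \ref{CGS} to the tangent vectors of $\cX$ at $x$. By Lemma \ref{dense}(1) we have $\psi_1=w\log_\sigma+(u+u')\val$ and $\psi_2=u'\val$. Compare the coefficients of $\val$.

The Sen polynomial on $\cX_\mu$ is determined by the classical points. It shows that $\nu$ acts on $\mathrm{gr}^{-h_{l,\sigma}}\bD$ by $w$ or by $0$. Over $\OO_\lambda$ it acts by $w$ for $l\le j$. Over $\OO_{\lambda'}$ it acts by $w$ for $l\le j-1$ and for $l=j+1$. It acts by $0$ in all other cases.

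By \eqref{nu} we have $\nu(\nu-w)=0$. Over $\OO_\lambda$, the determinants of $\nu-w$ on $\bH$ and of $\nu$ on $\bD/\bH$ are powers of $w$ up to sign. So these two operators are injective. Therefore $\nu=0$ on $\bH$ and $\nu=w$ on $\bD/\bH$. This gives $B$, with $AB=BA=w$. The family over $\cZ(\lambda,K)$ is de Rham by \cite{BC}, so $B$ vanishes over $\OO_0$. This proves (2).

Over $\OO_{\lambda'}$, the map $\wedge^jA$ intertwines the scalars $jw$ and $(j-1)w$. So $w\mathbf a=0$, and hence $\mathbf a=0$ in $\OO_{\lambda'}$. Now (3) follows from \eqref{BGG}.
\end{proof}

\subsection{Maps from $\cE$ to the eigenspace}
Put
\[V_1=\Hom_\cH\big(\pi_\bM^{\bM_0},\cS(\widehat X)[\fn]\big).\]
From \eqref{XY} we get an exact sequence
\[0\to\cS(L_0)\to\cS(\widehat Y)\to\cS(\widehat X)\to0.\]
Choose $t_1,\dots,t_g\in\fn$ lifting a regular system of parameters of $\OO_0$. By Lemma \ref{dense}(3), $\cS(L_0)$ is injective over $E[[t_1,\dots,t_g]]$. So every element of $\cS(\widehat X)[\fn]$ has a lift killed by the $t_l$. If $\cS'$ is the space of all such lifts, then by \eqref{classical}
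\begin{equation}\label{lifts}
0\to\pi_\bM^{\bM_0}\otimes V_0\to\cS'\to\cS(\widehat X)[\fn]\to0.
\end{equation}
Multiplication by $f\in\fn$ on $\cS'$ maps the right term to the left term. It thus induces a map $f_*:V_1\to V_0$, which depends only on the class of $f$ in $\fn\OO_\lambda/\fn^2\OO_\lambda$.

A $G$-map $\varphi:I(X)\to\Pi[\fm]$ defines an element $\eta\in V_1$ by $\eta(\xi)(f)=\varphi(1_{\bN_0}\cdot\xi\otimes f)$. Its $\cH$-linearity is seen by cutting $\bN_0$ into cosets of $m\bN_0m^{-1}$. These functions generate $I(X)$, since they generate $I(L_0)$ and are not all $\fg$-finite. So $\eta$ determines $\varphi$.

\begin{pro}\label{homs}
Restriction to $wI(X)$ gives an isomorphism $\Hom_G(\cE,\Pi[\fm])\to V_1$. The map corresponding to $\eta$ restricts to $w_*\eta$ on $w\St$ and to $u_*\eta$ on $u\St$.
\end{pro}
\begin{proof}
A map that kills $wI(X)$ factors through the nonsplit locally algebraic extension $\St-v$ of Lemma \ref{nonsplit}. It is zero by (H2). This proves injectivity.

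Let $\eta\in V_1$. The pullback of \eqref{lifts} along $\eta$ corresponds to a smooth extension of $\pi_\bM$ by $\pi_\bM\otimes V_0$. By \S\ref{jac} this extension is determined by the action of $Z$, which is given by $\omega$. So $\eta$ lifts to an $\cH$-linear map
\[\widetilde\eta:(\pi_\bM\otimes\chi^{\rm sm})^{\bM_0}\to\cS',\qquad\widetilde\eta(f\xi)=\xi\otimes f_*\eta\quad(f=w,u,u').\]

Put $V=\Pi[\fm^2]^{\rm an}$. The space $\Hom_\fg(Y,V)$ is a smooth representation of $\bP$. So the generalized $\omega_x$-eigenspace $\mathcal J$ in $\Hom_\fg(Y,V)^{\bN_0}$ is a smooth representation of $\bM$. Restriction to $Y$ is an $\cH$-linear map $\cS'\to\mathcal J^{\bM_0}$. Hence $\widetilde\eta$ extends to an $\bM$-map $\pi_\bM\otimes\chi^{\rm sm}\to\mathcal J$. This map commutes with $w$, and it sends $\pi_\bM\otimes\fa$ into $\Hom_\fg(L_0,V)$.

Evaluating on the constants gives an $\bM^+$-map $\Theta\to V^{\bN_0}$. By construction it extends $\fg$-linearly to $\pi_\bM\otimes(Y\oplus uL_0\oplus u'L_0)$. So it is balanced, and Theorem \ref{adj} gives a $G$-map $\varphi:\cI\to V$.

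We use the uniqueness in Theorem \ref{adj} twice. First, for $f=w,u,u'$, the restriction of $\varphi$ to $fI(L_0)$ is the composite of $I(L_0)\to\St$ with $f_*\eta$. So $\varphi$ kills $\fa\otimes v$. Second, for $f\in\fm$, the map $f\varphi$ is the composite of $\cI\to I(L_0)\to\St$ with $f_*\eta$. So $f\varphi$ kills $\cI'$. Thus $\varphi$ induces a map $\cE\to\Pi[\fm]$ with the stated restrictions. Its image in $V_1$ agrees with $\eta$ on $X$, which is dense in $\widehat X$.
\end{proof}

\begin{lem}\label{pairs}
Let $\psi=x_0\log_\sigma+\,y_0\val$. The $G$-maps $\Sigma(\psi)\to\Pi[\fm]$ correspond to the pairs $(f,\eta)\in V_0\times V_1$ with
\[w_*\eta=x_0f,\qquad u_*\eta=y_0f.\]
Such a map restricts to $f$ on $\St$. It is injective if and only if $f\ne0$ and $\eta\ne0$.
\end{lem}
\begin{proof}
The description follows from Proposition \ref{homs}, and the two conditions are clearly necessary for injectivity. Suppose they hold. Then $\St$ occurs in the image. The image also contains a nonzero quotient of $X$, which is not $\fg$-finite by Lemma \ref{jantzen}. So $C$ occurs in the image. The kernel is therefore $0$ or $v$, and the second case would split $Q$.
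\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Assume {\rm(H1)} and {\rm(H2)}, and let $f:\St\hookrightarrow\Pi[\fm]$ be an embedding.
\begin{enumerate}
\item Let $c_{i,\sigma}\le1$. Then $f$ extends to an embedding of $\Sigma_{i,\sigma}(\psi)$ if and only if $\psi\in E^\times\psi_{i,\sigma}$. The extension is unique if $\psi\ne0$. If $c_{i,\sigma}=0$, then $C_{i,\sigma}$ does not embed in $\Pi[\fm]$.
\item Let $c_{i,\sigma}\ge2$. If $f$ extends to $\Sigma_{i,\sigma}(\psi)$, then $\psi$ is smooth. If {\rm(H3)} holds, then $f$ extends to an embedding of $\Sigma_{i,\sigma}(0)$.
\end{enumerate}
\end{thm}
\begin{proof}
We work over $\OO_\lambda$, and put $c=c_{i,\sigma}$.

\textbf{(1)} Since $c\le1$, there are bases in which $A=\diag(\mathbf a,1,\dots,1)$. The equations $AB=BA=w$ force $B=\diag(\theta,w,\dots,w)$ with $w=\mathbf a\theta$. Thus $B=\theta\,\mathrm{adj}(A)$. The element $\theta$ lies in $\fn$ and kills $\cM(L_0)$. Modulo $\fn^2$ we have $\nu=\theta\,\Xi$. So Proposition \ref{equations}(1) gives
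\begin{equation}\label{ab}
w_*=a\theta_*,\qquad u_*=b\theta_*.
\end{equation}

We claim that $\theta_*:V_1\to V_0$ is bijective. Put $\cM=\cM(\cA_\lambda)$ and $\overline\cM=\cM/w\cM$, so that $\cM(L_0)\subset\cM(\widehat X)\subset\overline\cM$. The elements $\mathbf a$ and $\theta$ divide $w$, so they act injectively on $\cM$. Hence $\overline\cM[\theta]=\mathbf a\overline\cM$, and this module contains $\cM(L_0)$. By Proposition \ref{equations}(3) it equals $\cM(L_0)$. We obtain an isomorphism
\begin{equation}\label{aiso}
\mathbf a:\cM/\theta\cM\xrightarrow{\ \sim\ }\cM(L_0).
\end{equation}
Let $m\in\cM$. Lift $\mathbf a\overline m\in\cM(L_0)$ to an element $\mathbf am+wm'$ of $\cM(\widehat Y)\subset\cM/w^2\cM$. Its product with $\theta$ lies in $w\cM(\widehat X)$, and
\[\theta(\mathbf am+wm')=w(m+\theta m').\]
So $\overline m+\theta\overline m'\in\cM(\widehat X)$. By Nakayama's lemma, $\cM(\widehat X)=\overline\cM$. The same formula shows that the map $\cM(L_0)/\fn\to\cM(\widehat X)/\fn$ induced by $\theta$ is inverse to the reduction of \eqref{aiso}. Its transpose induces $\theta_*$, which proves the claim.

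The assertions on $\Sigma(\psi)$ follow from the claim, \eqref{ab} and Lemma \ref{pairs}. An embedding of $C$ gives a nonzero $\eta\in V_1$ whose values vanish on $L_0\subset X$, which means that $w_*\eta=0$. By \eqref{ab} this is impossible when $a\ne0$.

\textbf{(2)} Choose bases in which $A=\diag(A',1,\dots,1)$, where $A'$ is a $c\times c$ matrix with entries in $\fn$. Then $w=(BA)_{11}\in\fn^2$, so $w_*=0$. By Lemma \ref{pairs}, only a smooth $\psi$ can occur.

Assume (H3). By Lemma \ref{pairs}, it suffices to find $\eta\ne0$ with $u_*\eta=0$.

Let $B_0\in\End(D_\sigma)$ be given by the elementary matrix $E_{11}:D_\sigma/H\to F$. It is the tensor product of a vector of $F\cap H$ with a linear form on $D_\sigma/(F+H)$. We may prescribe both, subject to their being nonzero, by a constant change of bases. Since $\dim(F\cap H)\ge2$, we can arrange that
\begin{equation}\label{B0}
\beta(B_0)=0.
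\end{equation}

Next, deform the $\sigma$-Hodge filtration to first order in any way, keeping the Deligne--Fontaine module constant. An extension of admissible filtered modules is admissible \cite{CF}. So this gives a de Rham deformation of $\rho$. By (H3) and Lemma \ref{dense}(3), it comes from a tangent vector of $\OO_0$. Along this vector $\bF$ is constant, because it comes from a Deligne--Fontaine submodule, which is determined by its slopes. The derivative of $A'$ is therefore an arbitrary map $F\cap H\to D_\sigma/(F+H)$. So the entries of $A'$ are part of a regular system of parameters of $\OO_0$. We can thus choose a local homomorphism
\[\gamma:\OO_\lambda\to\OO_0\to E[[T]],\qquad\gamma(A')=\diag(T^2,T,\dots,T).\]

Put
\[\Lambda_0=\cM(L_0)\otimes_\gamma E[[T]],\qquad\Lambda=\big(\cM(\widehat X)\otimes_\gamma E[[T]]\big)/\text{torsion}.\]
Both are finite free over $E[[T]]$, with an action of $\cH$. We have $\gamma(\mathbf a)\ne0$, and $\mathbf a$ kills $\cM(\widehat X)/\cM(L_0)$. So the natural map $\iota:\Lambda_0\to\Lambda$ becomes an isomorphism after inverting $T$. Hence the $\cH$-modules $\Lambda/T$ and $\Lambda_0/T$ have the same composition factors. By \eqref{classical}, there is a nonzero $\eta\in V_1$ with values in $(\Lambda/T)^*\subset\cS(\widehat X)[\fn]$.

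Let $f'\in\ker(\OO_\lambda\to\OO_0)$. Multiplication by $f'$ maps $\cM(\widehat Y)$ into its submodule $\cM(\widehat X)$. Since $\gamma(f')=0$, it induces a map $f'_\Lambda:\Lambda_0\to\Lambda$. The assignment $f'\mapsto f'_\Lambda$ is $\OO_\lambda$-linear, and $w_\Lambda=\iota$. If $f'_\Lambda\equiv0\bmod T$, then $f'_*\eta=0$.

Apply this to the entries of $B$. The equation $BA=w$ gives
\[B_\Lambda=\diag(T^{-2},T^{-1},\dots,T^{-1},1,\dots,1)\,\iota.\]
In particular $T^{-2}\iota$ maps $\Lambda_0$ into $\Lambda$. So every entry of $B_\Lambda$ other than the $(1,1)$ entry vanishes modulo $T$. By Proposition \ref{equations}(1) and \eqref{B0},
\[u_*\eta=\beta(B_0)\,(B_{11})_*\eta=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
By Lemma \ref{examples}, Theorem \ref{main} applies to each pair $(i,\sigma)$ under consideration. Recall that $\psi_{i,\sigma}=0$ when $c_{i,\sigma}\ge2$. So $f$ extends to an embedding of each $\Sigma_{i,\sigma}(\psi_{i,\sigma})$, uniquely when $\psi_{i,\sigma}\ne0$, and part (2) of Theorem \ref{A} holds. If $c_{i,\sigma}\ge1$, then $\psi_{i,\sigma}$ is smooth, so $C_{i,\sigma}\subset\Sigma_{i,\sigma}(\psi_{i,\sigma})$. Together with Theorem \ref{main}(1), this gives part (3).

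The embeddings glue to a map from the amalgamated sum. The representations $\St$ and $C_{i,\sigma}$ each occur once in the source, and they all occur in the image. So the constituents of the kernel are among the $v_i$, and the kernel embeds in the quotient $\bigoplus Q_{i,\sigma}$ of the source by $\St$. By Lemma \ref{nonsplit} this quotient has socle $\bigoplus C_{i,\sigma}$. Hence the kernel is zero, which proves part (1).
\end{proof}

\end{document}
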